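\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{notation}[defi]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Surfaces with rationally connected reductions]{Orbifold and open surfaces
of general type with rationally connected reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

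\begin{abstract}
We show that, for orbifolds and for open varieties, rational connectedness cannot
be tested modulo primes. We construct a smooth proper orbifold surface over
$\mathbb{Z}$ which is rationally connected in every positive characteristic,
although its complex fiber is of general type. We also construct two smooth
surfaces of logarithmic general type over $\mathbb{Q}$. Modulo every prime
$p\geq 5$ the first is connected by complete rational curves, and the second,
which is affine, is dominated by the affine plane.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p>0$ a rationally chain connected variety can be of general
type. Some features of the complex theory survive: Chambert-Loir showed in
\cite{CL} that such a variety, if proper and normal, has finite \'etale
fundamental group, and Antei and Biswas \cite{AB} took up the same question for
Nori's fundamental group scheme. Suppose now that the variety comes from
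characteristic zero, and that its reductions modulo \emph{almost all} primes are
rationally chain connected. One would expect the peculiarities of the individual
characteristics to disappear, and the variety itself to be rationally chain
connected. This holds when the degrees of the chains are bounded independently of
$p$, by the specialization argument that Mori used in \cite{Mo}. The question is
whether the bound is needed.

The classical examples agree with this expectation, since each of them misses a
set of primes of positive density. Shioda's Godeaux surface, recalled in
\cite{AB}, is unirational in characteristic $p\neq5$ exactly when
$p\not\equiv1\pmod 5$ \cite{Sh}. The Fermat surface of degree $n\geq4$ prime to
$p$ is unirational exactly when $-1$ is a power of $p$ modulo $n$ \cite{SK}.
Ordinary reduction is an obstruction to uniruledness when the canonical bundle is
trivial \cite{PZ}.

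The question makes equally good sense for smooth proper orbifolds, for complete
rational curves on open varieties, and for affine lines on affine varieties; see
\cite{KM} and \cite{XX} for the theory of these curves. We show that the answer is
negative in all three settings, already for surfaces, and even if one only asks
for a covering family of curves in characteristic zero. The terminology is
explained in Section \ref{sez:PREM}, and the three parts below are Theorems
\ref{teoORB}, \ref{teoOPEN} and \ref{teoAFF}.

\begin{theorem}\label{teoINTRO}
There exist families of surfaces with geometrically irreducible fibers as follows.
\begin{enumerate}
\item A smooth proper orbifold $\cX$ over $\ZZ$ such that $\cX_\CC$ is simply
connected and of general type, while $\cX_k$ is rationally connected for every
algebraically closed field $k$ of positive characteristic.

\item A smooth quasi-projective scheme $V$ over $\ZZ[1/6]$ such that $V_\CC$ is of
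logarithmic general type, while $V_k$ is rationally connected, by complete curves,
for every algebraically closed field $k$ of characteristic $p\geq5$.

\item A smooth affine scheme $U$ over $\ZZ[1/3]$ such that $U_\CC$ is of
logarithmic general type, while for every prime $p\neq3$ there is a dominant
morphism $\Af^2_{\FF_p}\longrightarrow U_{\FF_p}$.
\end{enumerate}
In each case all entire curves in the complex fiber lie on a fixed algebraic curve.
\end{theorem}

The dimension is the smallest possible (Remark \ref{remDIM}). We do not settle the
question for smooth projective varieties; see Remark \ref{remPROJ}.

Each of the three surfaces has two fibrations $\varphi$ and $\psi$ over $\PP^1$.
The special fibers of $\psi$ have components of two consecutive multiplicities.
Over $\CC$ they prevent a rational curve from dominating the base of $\psi$, and
the remaining fibers of $\psi$ are hyperbolic because of $\varphi$. We start from
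an auxiliary rational surface carrying two maps to $\PP^1$ under which the special
values have the same inverse image. In characteristic $p$ we compose these two maps
with different powers of Frobenius. This produces precisely the orders of contact
needed to lift to our surface.

The ingredients have the following precedents. Applying Frobenius to one of two
factors is the device behind \cite{SK}. The hyperbolicity caused by multiple fibers
with coprime multiplicities is due to Campana \cite{Ca}, and Lemma \ref{lemHYP} is
a variant of his computations. It is well known that inseparable maps satisfy
Campana's multiplicity conditions on the base curve (see for instance \cite{KPS}).
The point here is to lift such maps, in families that connect general points and
for all $p$ at once, to a single surface of general type.

\section{Preliminaries}\label{sez:PREM}

An \emph{orbifold} over a scheme $S$ will mean a smooth separated algebraic stack
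of finite type over $S$ which is tame in the sense of \cite{AOV} and contains an
open subscheme dense in every fiber. Over $\CC$ this is a smooth separated
Deligne--Mumford stack with trivial generic stabilizer.

Let $M$ be an irreducible variety or orbifold over an algebraically closed field
$k$. We call $M$ \emph{rationally connected} if it has a dense open subscheme $M^0$
such that each finite subset of $M^0(k)$ lies in the image of some morphism
$\PP^1_k\longrightarrow M$. The morphism must be defined on the whole projective
line, and no orbifold structure is allowed on the source.

A proper complex orbifold surface $M$ is of \emph{general type} if
$\dim H^0(M,\omega_M^{\otimes r})$ grows like $r^2$ for sufficiently divisible $r$.
A smooth complex surface $M$ is of \emph{logarithmic general type} if the same holds
for $H^0(\overline M, r(K_{\overline M}+\partial))$, where $\overline M$ is a smooth
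compactification whose boundary $\partial$ has normal crossings. An \emph{entire
curve} in $M$ is a holomorphic map $\CC\longrightarrow M$ which is nonconstant as a
map to the coarse space.

We use two standard results. The first is Nevanlinna's ramification theorem
\cite[Chapter 2]{Ha}. Call a function
$$m\,:\,\PP^1(\CC)\,\longrightarrow\,\{1,2,3,\ldots,\infty\}$$
a \emph{hyperbolic weight} if it equals $1$ outside a finite set and
$$\sum_s\Bigl(1-\frac1{m(s)}\Bigr)\,>\,2\,.$$
The theorem says that, for such $m$, no nonconstant holomorphic map
$\CC\longrightarrow\PP^1(\CC)$ has multiplicity at least $m(s)$ at every point over
$s$, for every $s$. Here $m(s)=\infty$ means that the value $s$ is omitted.

The second is the following.

\begin{lemma}\label{lemAVOID}
Let $W$ be a smooth projective rational surface over an algebraically closed field
$k$, and let $Z\subset W(k)$ be finite. Every finite subset of $W(k)\setminus Z$ lies
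in the image of a morphism $\PP^1_k\longrightarrow W\setminus Z$.
\end{lemma}

\begin{proof}
As $W$ is separably rationally connected, there is a morphism
$f:\PP^1_k\longrightarrow W$ taking marked points $t_1,\ldots,t_n$ to the given
points, with $f^*T_W(-\sum t_i)$ ample \cite[IV.3.9]{Ko}. The set $Z$ has codimension
two. Hence a general deformation of $f$ with the same values at the $t_i$ avoids $Z$,
by \cite[II.3.7]{Ko}.
\end{proof}

The next lemma will give general type and the assertion on entire curves in all
three cases.

\begin{lemma}\label{lemHYP}
Let $M$ be a connected smooth complex algebraic surface, or a connected proper complex
orbifold surface. Let
$$f\,=\,(\varphi,\psi)\,:\,M\,\longrightarrow\,\PP^1\times\PP^1$$
be a dominant morphism, and let $m$ and $n$ be hyperbolic weights. Denote by $N$ the
union of the fibers $\psi^{-1}(t)$ with $n(t)>1$. Assume that
\begin{enumerate}
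\item[(a)] for every $t$, each component of $\psi^*(t)$ has multiplicity at least $n(t)$;

\item[(b)] for every $s$, each component of $\varphi^*(s)$ not contained in $N$ has
multiplicity at least $m(s)$;

\item[(c)] the restriction of $f$ to $M\setminus N$ has finite fibers.
\end{enumerate}
(When the weight is $\infty$, the condition means that there is no such component.)
Then $M$ is of logarithmic general type, respectively of general type, and every
entire curve in $M$ lies in $N$.
\end{lemma}

\begin{proof}
Let $D_1,\ldots,D_l$ be the lines $\{s\}\times\PP^1$ with $m(s)>1$ together with the
lines $\PP^1\times\{t\}$ with $n(t)>1$. Write $m_j$ for the weight of $D_j$, and put
$D=\sum D_j$. Both weights being hyperbolic, the $\mathbb{Q}$-divisor
$$A\,=\,K_{\PP^1\times\PP^1}+\sum_j\Bigl(1-\frac1{m_j}\Bigr)D_j$$
is ample. Let $r$ be divisible by all the finite $m_j$. A section $\theta$ of $rA$ is
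a rational $r$-canonical form which can be written locally as
$$\theta\,=\,g\cdot\prod_j t_j^{\,r/m_j}\cdot\omega^{\otimes r}\,,$$
where $g$ is regular, $t_j$ is an equation of $D_j$, and $\omega$ generates
$\Omega^2(\log D)$.

Logarithmic forms pull back to logarithmic forms. So $f^*\omega$ has at most a simple
pole along any prime divisor of $M$, or of a smooth compactification of $M$; for an
orbifold, orders are computed on an \'etale chart. In particular $f^*\theta$ has poles
of order at most $r$ along the boundary.

Now let $\Gamma$ be a prime divisor of $M$ itself. If $f(\Gamma)\not\subset D$, then
$f^*\theta$ is regular along $\Gamma$. Otherwise
$$\ord_\Gamma(f^*\theta)\,\geq\,
r\Bigl(\sum_j\frac{\ord_\Gamma(f^*D_j)}{m_j}-1\Bigr)\,.$$
One term of the sum is at least $1$, by (a) if $\Gamma\subset N$ and by (b) if
$\Gamma\not\subset N$. Thus $f^*\theta$ is regular on $M$. Since $f$ is dominant and
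we are in characteristic zero, the map $\theta\mapsto f^*\theta$ is injective. The
dimension of $H^0(rA)$ grows like $r^2$, and the first assertion follows.

Let $\gamma:\CC\longrightarrow M$ be holomorphic with image not contained in $N$. By
(a) and Nevanlinna's theorem, $\psi\circ\gamma$ is constant. Its value has weight $1$,
so $\gamma$ avoids $N$ altogether. Then (b) and Nevanlinna's theorem show that
$\varphi\circ\gamma$ is constant too. Hence $\gamma$ is constant by (c).
\end{proof}

\section{The main theorem}

We begin with the orbifold.

\begin{notation}\label{notB}
Put $F(a,b)=ab(a+b)$. Its zero locus $\Sigma\subset\PP^1_\ZZ$ consists of three
disjoint sections $s_1,s_2,s_3$. On $B=\PP^1_\ZZ\times_\ZZ\PP^1_\ZZ$, with coordinates
$[a:b]$ and $[u:v]$, consider the divisors
$$D_i=s_i\times\PP^1\,,\qquad D'_j=\PP^1\times s_j\,,\qquad
D=\sum_i D_i\,,\qquad D'=\sum_j D'_j\,.$$
The nine sections $c_{ij}=D_i\cap D'_j$ are called the corners. Let $B_{ij}\subset B$
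be the complement of the four lines other than $D_i$ and $D'_j$. We fix an open
immersion $(y,w):B_{ij}\hookrightarrow\Af^2_\ZZ$ in which $D_i$ is given by $y=0$ and
$D'_j$ by $w=0$.
\end{notation}

Let $\cB\longrightarrow B$ be the stack-theoretic weighted blow-up of the nine corners
with weights $(1,5)$. It is an isomorphism away from the corners, and over $B_{ij}$ it
is the restriction of
\begin{equation}\label{eqCHART}
\bigl[\{(z,x,e)\in\Af^3_\ZZ\,:\,(z,x)\neq(0,0)\}\big/\Gm\bigr]\longrightarrow\Af^2_\ZZ\,,
\quad y=ze\,,\ \ w=xe^5\,,
\end{equation}
where $\Gm$ acts with weights $(1,5,-1)$. The source of \eqref{eqCHART} is covered by
the charts $\Af^2$ and $[\Af^2/\mu_5]$, and its coarse space is the blow-up of the ideal
$(y^5,w)$. So $\cB$ is smooth, proper and tame over $\ZZ$. The strict transforms of
$D_i$ and $D'_j$ are given by $z=0$ and $x=0$. Thus the six strict transforms are
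pairwise disjoint and smooth over $\ZZ$.

We define $\cX\longrightarrow\cB$ by taking the fourth root stack along each of these
six divisors (see \cite{Cad}). It is a proper orbifold over $\ZZ$. The morphism
$$\pi\,=\,(\varphi,\psi)\,:\,\cX\,\longrightarrow\, B$$
is an isomorphism over $B\setminus(D\cup D')$, and the inverse image of this open set is
dense in every fiber. In particular the fibers of $\cX$ are geometrically irreducible.
Denote by $E_{ij}$ the exceptional divisors, and by $Z_i$ and $X_j$ the tautological
fourth roots of the strict transforms of $D_i$ and $D'_j$. Then
\begin{equation}\label{eqMULT}
\pi^*D_i\,=\,4Z_i+\sum_jE_{ij}\,,\qquad \pi^*D'_j\,=\,4X_j+5\sum_iE_{ij}\,.
\end{equation}

\begin{proposition}\label{propCPLX}
The orbifold $\cX_\CC$ is simply connected and of general type. All its entire curves
lie in $\pi^{-1}(D')$.
\end{proposition}

\begin{proof}
Let $m=n$ be equal to $4$ on $\Sigma$ and to $1$ elsewhere. This weight is hyperbolic
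because $9/4>2$, and $N=\pi^{-1}(D')$ contains all the $E_{ij}$. Conditions (a) and (b)
of Lemma \ref{lemHYP} follow from \eqref{eqMULT}. Condition (c) holds because the only
curves contracted by $\pi$ are the $E_{ij}$. It remains to compute the fundamental group.

This group is a quotient of the fundamental group of the dense open subset
$(\PP^1(\CC)\setminus\Sigma)^2$, namely of
$$\langle g_1,g_2,g_3\mid g_1g_2g_3=1\rangle\times
\langle h_1,h_2,h_3\mid h_1h_2h_3=1\rangle\,.$$
By \eqref{eqMULT}, the boundaries of small discs transversal to $Z_i$, $X_j$ and
$E_{ij}$ are conjugate to $g_i^4$, $h_j^4$ and $g_ih_j^5$ respectively. These elements
therefore become trivial. The relations $g_ih_1^5=1$ give $g_1=g_2=g_3$. Then
$g_1^3=g_1^4=1$, so every $g_i$ is trivial. Finally $h_j^5=h_j^4=1$ gives $h_j=1$.
\end{proof}

From now on $k$ is an algebraically closed field of characteristic $p>0$.

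\begin{lemma}\label{lemLIFT}
Let $h:\PP^1_k\longrightarrow B_k$ be a morphism whose image is not contained in
$D\cup D'$. Suppose that at each point $t\in\PP^1(k)$ the orders
$$d(t)\,=\,\ord_t(h^*D)\,,\qquad d'(t)\,=\,\ord_t(h^*D')$$
are such that $d'(t)-5d(t)$ is a nonnegative multiple of $4$. Then $h$ lifts to a
morphism $\PP^1_k\longrightarrow\cX_k$.
\end{lemma}

\begin{proof}
Away from the finitely many points sent to a corner, $h$ has a unique lift to $\cB$.
If $h(t)=c_{ij}$, we lift $h$ in a neighborhood of $t$ by setting
$$z=1\,,\qquad e=h^*y\,,\qquad x=h^*w/(h^*y)^5$$
in \eqref{eqCHART}. The function $x$ is regular at $t$ because $d'(t)\geq5d(t)$. By the
uniqueness away from the corners, these lifts glue to a morphism
$h':\PP^1_k\longrightarrow\cB_k$.

If $d(t)>0$ then $d'(t)>0$, so $h(t)$ is a corner, and there $z=1$. Hence $h'$ misses
the strict transforms of the $D_i$. The pullback of the strict transform of $D'$ has
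order $d'(t)-5d(t)$ at $t$. So each of the six strict transforms pulls back to four
times an effective divisor. By the definition of a root stack, $h'$ lifts to $\cX_k$.
\end{proof}

The next lemma provides many curves with $d(t)=d'(t)$ everywhere. Its formulas come from
the parametrization of the cubic surface $F(a,b)=F(u,v)$ by two skew lines.

\begin{lemma}\label{lemCUBIC}
There are a finite set $Z\subset\PP^1_k\times\PP^1_k$ and a morphism
$$\rho\,:\,(\PP^1_k\times\PP^1_k)\setminus Z\,\longrightarrow\, B_k$$
such that $\rho^*D=\rho^*D'$. Its image contains the complement $B^0$ of the union of
$D$, $D'$ and the diagonal.
\end{lemma}

\begin{proof}
Let $[\alpha:\mu]$ and $[\beta:\nu]$ be coordinates on the source. Put
$$\sigma\,=\,\mu\nu^2-\alpha\beta^2\,,\qquad \tau\,=\,\alpha^2\beta-\mu^2\nu\,,$$
and consider the four forms of bidegree $(2,2)$
$$a=\sigma\alpha\,,\qquad b=\tau\beta\,,\qquad u=\sigma\mu\,,\qquad v=\tau\nu\,.$$
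Each of $\sigma$ and $\tau$ is linear in one pair of variables with coprime
coefficients, hence irreducible, and their bidegrees are different. So $a$ is coprime to
$b$, and $u$ is coprime to $v$. Therefore
$$Z\,=\,\{a=b=0\}\cup\{u=v=0\}$$
is finite, and $\rho=([a:b],[u:v])$ is a morphism outside $Z$. We have
\begin{align*}
F(a,b)-F(u,v)\,&=\,\sigma\tau\bigl(\sigma(\alpha^2\beta-\mu^2\nu)
+\tau(\alpha\beta^2-\mu\nu^2)\bigr)\\
&=\,\sigma\tau(\sigma\tau-\tau\sigma)\,=\,0\,,
\end{align*}
which says that $\rho^*D=\rho^*D'$.

Let $([a_0:b_0],[u_0:v_0])$ be a point of $B^0$. After rescaling $(u_0,v_0)$ we may assume
that $F(a_0,b_0)=F(u_0,v_0)\neq0$. At $(\alpha,\mu,\beta,\nu)=(a_0,u_0,b_0,v_0)$ we find
$$\tau-\sigma\,=\,F(a_0,b_0)-F(u_0,v_0)\,=\,0\,.$$
If $\sigma=\tau=0$ there, then $a_0b_0^2=u_0v_0^2$ and $a_0^2b_0=u_0^2v_0$. This gives
$a_0/b_0=u_0/v_0$, which has been excluded. So $\sigma=\tau\neq0$, and $\rho$ takes the
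required value at this point.
\end{proof}

\begin{theorem}\label{teoORB}
The proper orbifold $\cX$ over $\ZZ$ has simply connected complex fiber of general type,
and $\cX_k$ is rationally connected for every algebraically closed field $k$ of positive
characteristic.
\end{theorem}

\begin{proof}
The first assertion is part of Proposition \ref{propCPLX}. For the second, put $r=p^2$
and $q=p^6$. Then
$$q-5r\,=\,p^2(p^4-5)$$
is a positive multiple of $4$, both for odd $p$ and for $p=2$. The $k$-morphism
$$\Phi\,:\,B_k\longrightarrow B_k\,,\qquad
([a:b],[u:v])\longmapsto([a^r:b^r],[u^q:v^q])$$
is a homeomorphism. Since $F$ has coefficients in $\FF_p$, we have $\Phi^*D=rD$ and
$\Phi^*D'=qD'$. So $\Phi(B^0)$ is a dense open subset of $B_k\setminus(D\cup D')$, and we
regard it as an open subscheme of $\cX_k$.

Take finitely many points of $\Phi(B^0)$, and choose a preimage of each under
$\Phi\circ\rho$. By Lemma \ref{lemAVOID}, these preimages lie on a curve
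$$\gamma\,:\,\PP^1_k\,\longrightarrow\,(\PP^1_k\times\PP^1_k)\setminus Z\,.$$
Put $h=\Phi\circ\rho\circ\gamma$ and $\Delta=\gamma^*\rho^*D=\gamma^*\rho^*D'$. Then
$h^*D=r\Delta$ and $h^*D'=q\Delta$. By Lemma \ref{lemLIFT}, $h$ lifts to $\cX_k$, and the
lift passes through the given points.
\end{proof}

We turn to the two examples which are schemes. The first is built from a del Pezzo
surface of degree one. Put
$$H(a,b)\,=\,a^2+b^3\,,\qquad G(u,v)\,=\,uv(u^4-v^4)\,.$$
Over $\ZZ[1/6]$, let $\widetilde V\subset\Af^5$ be the locally closed subscheme given by
$$x^6\,H(a,b)^7\,=\,G(u,v)$$
and by the conditions that $(u,v)\neq(0,0)$ and that at least two of $a,b,x$ are nonzero.
The torus $\Gm^2$ acts on $\widetilde V$ by
$$(\lambda,\kappa)\cdot(a,b,x,u,v)\,=\,
(\lambda^3a,\ \lambda^2b,\ \lambda^{-7}\kappa x,\ \kappa u,\ \kappa v)\,.$$
This action is free, because $3$, $2$ and $7$ are pairwise coprime. We set
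$V=\widetilde V/\Gm^2$. It is a locally closed subscheme of the geometric quotient of
$\{(a,b)\neq(0,0),\ (u,v)\neq(0,0)\}\subset\Af^5$. The latter is affine over
$\PP(3,2)\times\PP^1$, so $V$ is quasi-projective.

In characteristic different from $2$ and $3$ the sextic $G$ has six distinct roots. By
Euler's identity, its two partial derivatives have no common zero other than the origin.
Hence $\widetilde V$ and $V$ are smooth over $\ZZ[1/6]$. Their fibers are geometrically
irreducible, by Eisenstein's criterion at $u$ applied to the primitive polynomial
$H^7x^6-G$ in $x$.

\begin{theorem}\label{teoOPEN}
The surface $V_\CC$ is of logarithmic general type, and all its entire curves lie in
$\{G=0\}$. If $p\geq5$, then $V_k$ is rationally connected.
\end{theorem}

\begin{proof}
Let $\varphi=[a^2:b^3]$ and $\psi=[u:v]$. Let $m$ take the values $2$, $3$ and $\infty$
at $[0:1]$, $[1:0]$ and $[-1:1]$ respectively, and let $n$ take the value $6$ at the roots
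of $G$. Both weights are hyperbolic, the sums being $13/6$ and $5$. We have $N=\{G=0\}$.
The equality
$$\dv(G)\,=\,6\dv(x)+7\dv(H)$$
gives condition (a) of Lemma \ref{lemHYP}. The three special fibers of $\varphi$ are
$2\dv(a)$, $3\dv(b)$ and $\dv(H)$, and the last one is contained in $N$; this gives (b).
Outside $N$ the equation leaves six values of $x$ once $a,b,u,v$ are fixed. This gives
(c), and also shows that $(\varphi,\psi)$ is dominant. So the assertions on $V_\CC$ follow
from Lemma \ref{lemHYP}.

Let $W\subset\PP(3,2,1,1)_k$ be the surface $H(a,b)=G(u,v)$. Its affine cone is smooth
outside the origin, and it misses the two singular points of the ambient space. It is thus
a smooth del Pezzo surface of degree one, and in particular it is rational. Let $W^0$ be
the complement in $W$ of the seven points where $a=b=0$ or $u=v=0$.

Write $q=p^2=6c+7$ with $c$ a positive integer, and consider
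$$(a,b,u,v)\,\longmapsto\,(a,\ b,\ H(a,b)^c,\ u^q,\ v^q)\,.$$
This sends the cone over $W^0$ into $\widetilde V_k$. Indeed
$$(H^c)^6H^7\,=\,H^q\,=\,G(u,v)^q\,=\,G(u^q,v^q)\,,$$
and if one of $a,b$ vanishes, then the other one and $H$ are nonzero. The map is
equivariant for the homomorphism $\lambda\mapsto(\lambda,\lambda^q)$, since $6c=q-7$. So
it descends to a morphism
$$\Phi\,:\,W^0\,\longrightarrow\, V_k\,.$$

We claim that the image of $\Phi$ contains the dense open set $\{G\neq0\}$. Represent a
point of this set by $(a,b,x,u^q,v^q)$. Acting by a suitable $(\lambda,1)$ we may assume
that $H(a,b)=G(u,v)$. The equation of $\widetilde V$ then gives $x=\zeta H^c$ with
$\zeta^6=1$. Acting by $(\zeta,1)$ preserves $H$ and replaces $x$ by $H^c$, which proves
the claim.

By Lemma \ref{lemAVOID}, any finite subset of $W^0(k)$ lies on a curve
$\PP^1_k\longrightarrow W^0$. Composing with $\Phi$ we conclude that $V_k$ is rationally
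connected.
\end{proof}

For the affine example we return to $F=ab(a+b)$. Over $\ZZ[1/3]$, let
$\widetilde U\subset\Af^4$ be the locally closed subscheme given by
$$x^3F(a,b)^4\,=\,u(u+1)\,,\qquad (b,u)\neq(0,0)\,,\qquad (a,u+1)\neq(0,0)\,.$$
Let $\Gm$ act on $(a,b,x,u)$ with weights $(1,1,-4,0)$. On $\widetilde U$ the function $b$
is invertible where $u\neq-1$, and $a$ is invertible where $u\neq0$. Hence the action is
free, and the quotient $U=\widetilde U/\Gm$ is the union of the two affine schemes
\begin{align*}
\{u\neq-1\}\,&=\,\{(a,x,u)\,:\,x^3F(a,1)^4=u(u+1),\ u\neq-1\}\,,\\
\{u\neq0\}\,&=\,\{(b,x,u)\,:\,x^3F(1,b)^4=u(u+1),\ u\neq0\}\,.
\end{align*}
This shows that $u:U\longrightarrow\Af^1$ is an affine morphism, so $U$ is affine.

Where $xF\neq0$, the derivative of the equation with respect to $x$ is nonzero. Where
$xF=0$ we have $u\in\{0,-1\}$, and the derivative with respect to $u$ is $\pm1$. So $U$ is
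smooth over $\ZZ[1/3]$. Its fibers are geometrically irreducible, again by Eisenstein's
criterion.

\begin{theorem}\label{teoAFF}
The affine surface $U_\CC$ is of logarithmic general type, and all its entire curves lie
in $\{u(u+1)=0\}$. For every prime $p\neq3$ there is a dominant morphism
$\Af^2_{\FF_p}\longrightarrow U_{\FF_p}$.
\end{theorem}

\begin{proof}
Let $\varphi=[a:b]$ and $\psi=u$. Let $m$ be $\infty$ at the three roots of $F$, and let $n$
take the values $3,3,\infty$ at $0,-1,\infty$. These weights are hyperbolic, and
$N=\{u(u+1)=0\}$. Condition (a) of Lemma \ref{lemHYP} follows from
$$\dv(u(u+1))\,=\,3\dv(x)+4\dv(F)\,,$$
and (b) holds because $\{F=0\}\subset N$. Outside $N$ there are three values of $x$ for
given $a,b,u$, which gives (c) and dominance. Lemma \ref{lemHYP} now proves the assertions
on $U_\CC$.

In the polynomial ring $\FF_p[\xi,\eta]$ define successively
\begin{gather*}
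e=\xi\eta-1\,,\qquad f=\xi-e\,,\\
a=e^2-\eta(e^2-e+1)\,,\qquad b=ef-a\,,\qquad u=af\,.
\end{gather*}
Using $e+f=\xi$ and $\xi\eta=e+1$ we compute
$$be-af\,=\,e^2f-a\xi\,=\,-e^3+(e+1)(e^2-e+1)\,=\,1\,.$$
Thus
\begin{equation}\label{eqAFF}
u=af\,,\qquad u+1=be\,,\qquad a+b=ef\,.
\end{equation}
It follows that $F(a,b)=u(u+1)$. It also follows that $b$ and $u$ have no common zero, and
that $a$ and $u+1$ have none.

Write $q=p^2=3c+4$ with $c\geq0$ an integer. Then
$$(F^c)^3F^4\,=\,F^q\,=\,u^q(u^q+1)\,.$$
So $(a,\ b,\ F(a,b)^c,\ u^q)$ is a morphism from $\Af^2_{\FF_p}$ to $\widetilde U_{\FF_p}$,
and we compose it with the projection to $U_{\FF_p}$.

To prove dominance it suffices to show that $a/b$ and $u$ are algebraically independent.
The polynomials $e$ and $f$ are nonconstant and $be-af=1$. Hence $a$, $b$ and $a+b=ef$ are
nonzero. By \eqref{eqAFF} the field $\FF_p(a,b,u)$ contains $e$ and $f$. It therefore
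contains $\xi=e+f$ and $\eta=(e+1)/\xi$, and has transcendence degree two. It is algebraic
over $\FF_p(a/b,u)$, because $b^3F(a/b,1)=u(u+1)$. This completes the proof.
\end{proof}

\begin{corollary}\label{corINT}
For every $p\neq3$, the points of $U(\FF_p[t])\setminus U(\FF_p)$ are Zariski dense in
$U_{\FF_p(t)}$. In contrast, all points of $U(\CC[t])\setminus U(\CC)$ satisfy $u(u+1)=0$.
\end{corollary}

\begin{proof}
The set $\FF_p[t]^2$ is Zariski dense in $\Af^2_{\FF_p(t)}$, and $U(\FF_p)$ is finite. A
nonconstant point of $U(\CC[t])$ is an entire curve. So both assertions follow from
Theorem \ref{teoAFF}.
\end{proof}

\begin{remark}\label{remDIM}
There are no such examples in dimension one. Consider a smooth curve or orbifold curve over
a number field, of genus $g$, with indices $m_j$, a puncture being given the index
$\infty$. Put
$$\delta\,=\,2g-2+\sum_j\Bigl(1-\frac1{m_j}\Bigr)\,.$$
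Suppose that its reduction at a place of good reduction, of characteristic prime to the
finite $m_j$, receives a nonconstant map from $\Af^1$. The induced map from $\PP^1$ to the
complete coarse curve is a power of Frobenius followed by a separable map, say of degree
$d$. On $\Af^1$ this separable map still omits the punctures, and its multiplicities over
the $j$-th point are still divisible by $m_j$. The Hurwitz formula gives $d\delta\leq-1$,
so $\delta<0$.
\end{remark}

\begin{remark}\label{remPROJ}
The degrees of the curves in Theorem \ref{teoINTRO} necessarily tend to infinity with $p$.
For instance, let $\gamma:\PP^1_k\longrightarrow\cX_k$ be a curve on which $\psi$ is
nonconstant. By \eqref{eqMULT}, all multiplicities of $\psi\circ\gamma$ over three points
are at least $4$. The Hurwitz formula forbids this for a separable map, so
$\psi\circ\gamma$ has degree at least $p$.

Finally, the three complex surfaces are birational to rational surfaces. They are of
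general type on account of the orbifold structure or the boundary. So the construction does
not decide whether a smooth projective variety over a number field is rationally connected
when almost all of its reductions are rationally chain connected. As far as we know, this
remains open. Theorem \ref{teoINTRO} shows that a proof would need an argument which fails
for smooth proper Deligne--Mumford stacks.
\end{remark}

\end{document}
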